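\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\SC}{SC}

\title{A short proof that the inefficiency of compromise is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People often voice an opinion that lies between what they believe and what
like-minded people say. Caragiannis, Kanellopoulos, and Voudouris modeled this
behavior by a game in which every player compromises with $k$ neighbors. Their
main theorem bounds the price of anarchy over pure Nash equilibria by $4(k+1)$.
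We give a short, self-contained proof, in which a maximum principle and one
double counting replace the structure theory of equilibria, the case analysis,
and linear programming duality. The proof gives the better bound $2(k+2)$. With
no additional lemma, it also gives the tight bound of $3$ for $k=1$, which
previously needed a separate analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}
Models of \emph{opinion formation} describe how private convictions and social
influence together determine what people say in public. In the model of
\citet{FJ90}, a person holds a fixed real number as her belief, and she obtains
her public opinion by averaging it with the opinions around her. \citet{BKO15}
read this rule as the best response in a game with quadratic costs.
\citet{BGM13} let the network depend on the opinions, so that a person listens
to those who say something close to what she believes.

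\citet*{CKV} combined such neighborhoods with a cost that expresses
\emph{compromise}. In their $k$-compromising opinion formation ($k$-COF) games,
a player looks at her belief and at the $k$ opinions of others that are nearest
to it. She pays the largest distance between her own opinion and these $k+1$
points. Their main theorem states that the total cost at a pure Nash equilibrium
is at most $4(k+1)$ times the optimum; that is, the \emph{price of anarchy}
\citep{KP99} is at most $4(k+1)$. The purpose of this note is to prove that
theorem more simply.

\subsection{Technical contribution}
We prove that the price of anarchy is at most $2(k+2)$, which is less than
$4(k+1)$ for every $k\geq 1$. We keep the plan of \citet{CKV}: equilibria and
optima are both compared with the numbers $w_i$, where $w_i$ is the smallest
spread of beliefs in a group of $k+1$ players that includes player $i$. We
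replace the proofs of both comparisons.

The first comparison says that player $i$ pays at most $2w_i$ at equilibrium.
The original proof shows that equilibrium opinions are ordered like the beliefs
and that neighborhoods can be taken to be consecutive. It then tracks neighbors
of neighbors through four cases. We bound a larger quantity instead, the
distance from a player's belief to her farthest neighbor's opinion. For the
member of a group who maximizes this distance, one triangle inequality gives the
bound, and it then holds for the whole group.

The second comparison bounds $\sum_i w_i$ in terms of the social cost of an
arbitrary state. The original proof ranks the opinions, defines auxiliary
neighborhoods, writes a linear program, and verifies a dual solution. For $k=1$,
a sharper constant is obtained from a separate charging scheme with four types
of players and five claims. We use a single count of interval lengths, which
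improves the first of these bounds and contains the second.
Table~\ref{tab:results} compares the constants.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
 & \citet{CKV}, any $k$ & This note, any $k$ & Both, $k=1$\\
\midrule
$\cost_i/w_i$ at equilibrium & $2$ & $2$ & $1$\\
$\sum_i w_i/\SC$ at any state & $2(k+1)$ & $k+2$ & $3$\\
Price of anarchy & $4(k+1)$ & $2(k+2)$ & $3$\\
\bottomrule
\end{tabular}
\caption{Upper bounds in the two comparisons, and their product. Here $\SC$ is
the social cost.}
\label{tab:results}
\end{table}

\subsection{Related work}
The closest work is that of \citet{CKV}, and we know of no other proof of their
upper bounds. The model, the benchmark $w_i$, the midpoint property behind
Lemma~\ref{lem:mid}, and the inequalities in the first row of
Table~\ref{tab:results} are theirs. They also prove lower bounds on the price of
anarchy of $3$ for $k=1$, of $18/5$ for $k=2$, and of $k+1$ for $k\geq 3$, and
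they show that pure equilibria can fail to exist. Statement numbers and
descriptions of their proofs refer to the full version on arXiv.

For fixed networks, \citet{BKO15} prove a bound of $9/8$ on undirected graphs,
\citet{CCL16} treat a class of directed graphs, and \citet{BHJMM25} study
multidimensional opinions. \citet{BGM13} use local smoothness to analyze
networks that evolve with the opinions. These works concern other cost
functions, and we use none of their results.

Our two tools are standard. Inspecting an extremal coordinate is the usual
maximum principle for averaging equations, and we bound a sum of lengths by
counting how often each point is covered. Our contribution lies in the choice of
the quantities to which they are applied.

\subsection{Roadmap}
Section~\ref{sec:defs} describes the games. Section~\ref{sec:eq} treats
equilibria. Section~\ref{sec:upper} treats arbitrary states and deduces the main
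theorem, and Section~\ref{sec:one} specializes the argument to $k=1$.
Section~\ref{sec:open} records what remains open.

\section{Definitions and notation}\label{sec:defs}
Fix integers $n>k\geq 1$. A $k$-COF game has players $1,\dots,n$ with real
\emph{beliefs} $\sss=(s_1,\dots,s_n)$, numbered so that
$s_1\leq\dots\leq s_n$. Each player $i$ chooses an \emph{opinion} $z_i\in\R$,
and the vector $\zz\in\R^n$ is a \emph{state}. The \emph{neighborhood}
$N_i(\zz)$ consists of the $k$ players $j\neq i$ with the smallest values of
$|z_j-s_i|$. It is determined by the opinions of the other players, with ties
resolved by any fixed rule. The cost of player $i$ and the \emph{social cost}
are
\[
\cost_i(\zz)=\max\Big\{|z_i-s_i|,\ \max_{j\in N_i(\zz)}|z_i-z_j|\Big\},
\qquad
\SC(\zz)=\sum_{i=1}^n\cost_i(\zz).
\]
A state is a \emph{pure Nash equilibrium} if every player's opinion minimizes
her cost, given the other opinions. The \emph{price of anarchy} of $k$-COF games
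is the least $C$ such that $\SC(\zz)\leq C\cdot\SC(\yy)$ in every $k$-COF game,
for every pure Nash equilibrium $\zz$ and every state $\yy$.

We call
\[
\rho_i(\zz)=\max_{j\in N_i(\zz)}|z_j-s_i|
\qquad\text{and}\qquad
w_i=\min\{s_{a+k}-s_a:\ 1\leq a\leq i\leq a+k\leq n\}
\]
the \emph{radius} and the \emph{width} of player $i$. The length of an interval
$I$ is written $|I|$, and $[p,q]$ is empty if $p>q$.

The following instance, a rescaling of one of \citet[Theorem~20]{CKV},
illustrates these notions.

\begin{example}\label{ex}
Let $k=1$, $1<t<2$, $b=1+2t$, and $\sss=(-b,-b,-1,1,b,b)$. The widths are
$(0,0,2,2,0,0)$. Consider the states
\[
\zz=(-b,\,-b,\,-1-t,\,1+t,\,b,\,b)
\qquad\text{and}\qquad
\yy=(-b,\,-b,\,-\tfrac13,\,\tfrac13,\,b,\,b).
\]
The four outer players pay nothing in either state. In $\zz$, each middle player
has an outer player as her neighbor, because $2t<2+t$. Her radius is $2t$, and
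she stands halfway between her belief and her neighbor's opinion. So $\zz$ is a
pure Nash equilibrium with $\SC(\zz)=2t$. In $\yy$, the middle players are each
other's neighbors, and $\SC(\yy)=4/3$.
\end{example}

\section{Two properties of equilibria}\label{sec:eq}
In this section, $\zz$ is a pure Nash equilibrium of a $k$-COF game and
$\rho_i=\rho_i(\zz)$. We first note that the radius controls both how far a
player moves from her belief and how much she pays.

\begin{lemma}\label{lem:mid}
Every player $i$ satisfies $|z_i-s_i|\leq\rho_i/2$ and
$\cost_i(\zz)\leq\rho_i$. If $k=1$, then $\cost_i(\zz)=\rho_i/2$.
\end{lemma}

\begin{proof}
Let $[s_i-\alpha,s_i+\beta]$ be the convex hull of $s_i$ and the opinions of the
neighbors of $i$. Then $\alpha,\beta\geq0$ and $\max\{\alpha,\beta\}=\rho_i$.
This interval does not depend on $z_i$, and player $i$ pays the distance to its
farther endpoint, so her only best response is its midpoint. Hence
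$|z_i-s_i|=|\beta-\alpha|/2\leq\rho_i/2$ and
$\cost_i(\zz)=(\alpha+\beta)/2\leq\rho_i$. If $k=1$, then one of $\alpha,\beta$
is zero.
\end{proof}

The second property is the maximum principle.

\begin{lemma}\label{lem:radius}
Every player $i$ satisfies $\rho_i\leq 2w_i$.
\end{lemma}

\begin{proof}
Let $S=\{a,\dots,a+k\}$ contain $i$ and satisfy $s_{a+k}-s_a=w_i$. Choose
$m\in S$ with the largest radius. The set $S\setminus\{m\}$ has $k$ members, and
$\rho_m$ is the $k$-th smallest of the distances $|z_j-s_m|$ with $j\neq m$. So
some $j\in S\setminus\{m\}$ has $|z_j-s_m|\geq\rho_m$. By Lemma~\ref{lem:mid}
and the choice of $m$,
\[
\rho_m\leq|s_j-s_m|+|z_j-s_j|\leq w_i+\rho_j/2\leq w_i+\rho_m/2 .
\]
Thus $\rho_i\leq\rho_m\leq 2w_i$.
\end{proof}

\section{An upper bound on the price of anarchy}\label{sec:upper}
It remains to compare the widths with the social cost of an arbitrary state. We
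give each player $i$ an interval of length at least $w_i$. She pays for the part
of it near her own opinion. The rest is charged to players who crossed it in
moving from their beliefs to their opinions.

\begin{lemma}\label{lem:count}
Every state $\yy$ of a $k$-COF game satisfies
$\sum_{i=1}^n w_i\leq(k+2)\SC(\yy)$.
\end{lemma}

\begin{proof}
Fix a player $i$, and let $\ell$ and $r$ be the smallest and the largest index
in $N_i(\yy)\cup\{i\}$. This set has $k+1$ members, so $a=\min\{i,r-k\}$
satisfies $\ell\leq a\leq i\leq a+k\leq r$. The disjoint intervals
\[
L_i=[s_a,s_i)\qquad\text{and}\qquad R_i=(s_i,s_{a+k}]
\]
have total length at least $w_i$. By the definition of the cost, the interval
$J=[y_i-\cost_i(\yy),\,y_i+\cost_i(\yy)]$ contains $s_i$, $y_\ell$, and $y_r$.
A point of $R_i\setminus J$ therefore lies to the right of $J$, and so belongs
to $[y_r,s_r]$. Likewise, $L_i\setminus J\subseteq[s_\ell,y_\ell]$. Hence
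\begin{equation}\label{eq:cover}
w_i\leq 2\cost_i(\yy)
+\sum_{j=1}^n\Big(\big|R_i\cap[y_j,s_j]\big|+\big|L_i\cap[s_j,y_j]\big|\Big).
\end{equation}

Every point $x$ lies in at most $k$ of the intervals $R_1,\dots,R_n$. Indeed, if
exactly $h$ players have beliefs smaller than $x$, then $x\in R_i$ forces
$i\leq h<i+k$. Symmetrically, $x$ lies in at most $k$ of the intervals
$L_1,\dots,L_n$. Summing \eqref{eq:cover} over $i$ thus gives
\[
\sum_{i=1}^n w_i
\leq 2\SC(\yy)+k\sum_{j=1}^n\Big(\big|[y_j,s_j]\big|+\big|[s_j,y_j]\big|\Big)
=2\SC(\yy)+k\sum_{j=1}^n|y_j-s_j|.
\]
The lemma follows because $|y_j-s_j|\leq\cost_j(\yy)$.
\end{proof}

The three lemmas give the main theorem of \citet[Theorem~12]{CKV}, with a
smaller constant.

\begin{theorem}\label{thm:main}
For every $k\geq1$, every pure Nash equilibrium $\zz$ and every state $\yy$ of a
$k$-COF game satisfy $\SC(\zz)\leq2(k+2)\SC(\yy)$. In particular, the price of
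anarchy is at most $2(k+2)<4(k+1)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mid}, \ref{lem:radius}, and~\ref{lem:count}, in this order,
\[
\SC(\zz)\leq\sum_{i=1}^n\rho_i(\zz)\leq2\sum_{i=1}^n w_i\leq2(k+2)\SC(\yy).
\qedhere
\]
\end{proof}

\section{The tight bound for $1$-COF games}\label{sec:one}
A player with a single neighbor pays only half her radius at equilibrium. This
saves a factor of two and recovers the exact value found by
\citet[Theorems~19 and~20]{CKV}.

\begin{theorem}\label{thm:one}
For $k=1$, the price of anarchy equals $3$.
\end{theorem}

\begin{proof}
For a pure Nash equilibrium $\zz$ and any state $\yy$, the same three lemmas
give
\[
\SC(\zz)=\frac12\sum_{i=1}^n\rho_i(\zz)\leq\sum_{i=1}^n w_i\leq3\SC(\yy).
\]
In Example~\ref{ex}, the ratio $\SC(\zz)/\SC(\yy)=3t/2$ tends to $3$ as $t\to2$.
\end{proof}

\section{Open problems}\label{sec:open}
Theorem~\ref{thm:main} and the lower bounds of \citet[Theorem~22]{CKV} place the
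price of anarchy between $18/5$ and $8$ for $k=2$, and between $k+1$ and $2k+4$
for $k\geq3$. We do not know its exact value. Little can be gained from
Lemma~\ref{lem:count} alone, since its constant cannot be lowered below $k+1$.
To see this, take the instance of \citet[Theorem~7]{CKV} with $k$ beliefs at $0$
and one at $1$. Every width is $1$, while the all-zero state has social
cost~$1$.

\citet{CKV} also ask whether a linear bound holds for mixed Nash equilibria. Our
proof does not answer this question, because the midpoint property used in
Lemma~\ref{lem:mid} can fail when the other players randomize.

\end{document}
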